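\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\U}{\mathbf{U}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
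\newcommand{\cR}{\mathscr{R}}
\newcommand{\cF}{\mathscr{F}}

\begin{document}

\title[Rational points on hyperelliptic fibrations]{A sharper uniform bound for rational points on hyperelliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (11L40, 11N36, 14F20, 14G05)}

\begin{abstract}
We show that a smooth hyperelliptic fibration of degree $2n$ in $\PP(n,2,1,1)$ has $O_{\ve,n}(B^{3-3/16+\ve})$ points of height at most $B$ outside its reducible fibres. This improves the exponent $3-1/20$ of Bonolis and Browning, as well as the exponent $2.87$ known for del Pezzo surfaces of degree one. The proof combines the square sieve with repeated use of projective duality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq 3$ and let $S\subset\PP(n,2,1,1)$ be the surface
\begin{equation}\label{eq:S}
Y^2=F(X,\U),\qquad F(X,\U)=X^n+f_1(\U)X^{n-1}+\dots+f_n(\U),
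\end{equation}
where $\U=(U_1,U_2)$ and $f_i\in\ZZ[\U]$ is a form of degree $2i$. Projection to $\U$ fibres $S$ in curves of genus $\lfloor (n-1)/2\rfloor$. We call $F$ \emph{non-singular} over a field if, over its algebraic closure, the origin is the only common zero of $F$ and $\nabla F$. This holds over $\QQ$ whenever $S$ is smooth. We are interested in the size of
\[
N(S;B)=\#\left\{(x,y,\u)\in\ZZ^4:\ y^2=F(x,\u),\ |x|\leq B^2,\ |y|\leq B^n,\ |\u|\leq B\right\},
\]
where $|\cdot|$ is the sup norm. Let $N^*(S;B)$ count only those solutions for which $F(X,\u)$ is not a square in $\QQ[X]$. Thus $N^*(S;B)=N(S;B)$ for odd $n$. We shall prove the following estimate.

\begin{thm}\label{thm:main}
Let $n\geq 3$ and let $S$ be given by \eqref{eq:S}, with $F$ non-singular over $\QQ$. Then, for every $\ve>0$ and $B\geq 2$,
\[
N^*(S;B)\ll_{\ve,n}B^{3-3/16+\ve}.
\]
The implied constant is independent of the coefficients of $F$.
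\end{thm}

For even $n$ one cannot replace $N^*$ by $N$. Indeed, if $F=X^n+U_1^{2n}-U_2^{2n}$, then there are $\gg B^3$ solutions with $u_1=u_2$ and $y=x^{n/2}$.

The point of comparison is the theorem of Bombieri and Pila \cite{BP}. When $F(X,\u)$ is not a square the fibre above $\u$ is an absolutely irreducible plane curve of degree $n$, and their theorem gives
\begin{equation}\label{eq:BP}
\#\{(x,y)\in\ZZ^2:\ y^2=F(x,\u),\ |x|,|y|\leq B^n\}\ll_{\ve,n}B^{1+\ve}.
\end{equation}
Hence $N^*(S;B)\ll_{\ve,n}B^{3+\ve}$. No estimate valid for all thin subsets of $\PP(2,1,1)$ can lower the exponent $3$, as the equation $Y^2=X$ shows. We refer to \cite{BPW,CLR} for recent work on thin sets.

Bonolis and Browning \cite{BB} obtained $N(S;B)\ll_nB^{3-1/20}(\log B)^2$ for smooth $S$, when $n$ is odd and $F=X^n+Xf+g$ with $g$ separable. They observed that square-root cancellation in their key exponential sum would raise the saving to $1/8$, and that their method can go no further. For $n=3$, where $S$ is a del Pezzo surface of degree one, Mendes da Costa \cite{MdC} had earlier found an unspecified uniform power saving. In this case it is also explained in \cite{BB} that the results of Helfgott and Venkatesh \cite{HV} and of Bhargava et al.\ \cite{BST} give $N(S;B)\ll_SB^{2.87}$. Our exponent $45/16=2.8125$ is smaller than each of $2.95$, $2.875$ and $2.87$. We also need no assumption on the parity of $n$, on the separability of $f_n$, or on the vanishing of $f_1,\dots,f_{n-2}$.

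The expected bound is $N^*(S;B)\ll_{\ve,n} B^{2+\ve}$, which would be sharp, since a section can carry $\gg B^2$ points. Theorem \ref{thm:main} falls well short of this. For $n=3$ the exponent $2+\ve$ follows from a hypothesis on the growth of ranks of elliptic curves, as recalled in \cite[\S 1]{BB}. For $n\geq5$ it follows from the Bombieri--Lang conjecture, through the work of Caporaso, Harris and Mazur \cite{CHM}. A proof of Vojta's conjecture, which contains that of Bombieri and Lang, has just been announced \cite{OAI} and is still being examined (see \cite[\S 1.6]{BS}). We make no use of it.

\medskip
As in \cite{BB}, we start from Heath-Brown's square sieve \cite{HB84} and the $q$-analogue of van der Corput differencing, a combination that goes back to Pierce \cite{Pie} and to Heath-Brown and Pierce \cite{HP}. Our moduli have size $B^{19/8}$ and are products of many small primes. Differencing removes a factor $s$ of size $B^{5/8}$, and we then keep $s$ as a variable of summation. The effect is to replace a weighted homogeneous problem by a sum over the rational points of an ordinary $\PP^3$. There the Fourier transform is exactly multiplicative in the modulus, without the usual twists. After Poisson summation, the average over moduli therefore behaves like a high moment of an average over primes. We lower the order of this moment, apply Poisson summation again, and repeat. Each step passes between $\PP^3$ and its dual and shrinks the box. This iteration is an analogue, modulo primes, of the one used by Huang \cite{Huang} to count rational points near hypersurfaces. It also recalls Heath-Brown's proof of the quadratic large sieve \cite{HB95}.

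The sieve is set up in Section \ref{s:sieve} and the iteration is carried out in Section \ref{s:moments}. It requires square-root cancellation, outside a set of codimension two, for a family of character sums in three variables. We prove this in Section \ref{s:sum}.

\section{The square sieve with smooth moduli}\label{s:sieve}

Fix a large even integer $J$ and put
\[
K=\tfrac12(3^{J-1}+1),\qquad P=B^{1/(8K)}.
\]
Note that $K$ is an even integer. Implied constants may depend on $n$, $J$ and $\ve$, and $B$ is assumed to be large in terms of these. All exponents $m$ and $t$ below are non-negative integers bounded in terms of $J$. We write $A\lessapprox A'$ for $A\ll A'(\log B)^{O(1)}$, and $e_r(x)=e^{2\pi ix/r}$.

\subsection{Controlling the coefficients}

Let $\|F\|$ be the largest modulus of a coefficient of $F$. We use a device of Heath-Brown \cite[Thm.~4]{HB02}, as does \cite[Lemma 2.1]{BB}.

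\begin{lem}\label{lem:coeff}
Either $\log\|F\|\ll\log B$, or $N^*(S;B)\ll B^{2+\ve}$.
\end{lem}

\begin{proof}
Each point counted gives a linear equation $F(x,\u)=y^2$ for the coefficients of $F$, with integer entries of modulus at most $B^{2n}$. If no non-zero weighted form of degree $2n$ vanishes at all the points $(x,\u)$, then Cramer's rule gives the first alternative. Otherwise let $F'$ be such a form. Each $\u$ with $F'(X,\u)\neq0$ in $\QQ[X]$ contributes $O(1)$ points. There are $O(B)$ other $\u$, and to these we apply \eqref{eq:BP}.
\end{proof}

We assume from now on that $\log\|F\|\ll\log B$. By elimination theory, the singular forms are cut out in every characteristic by finitely many integer polynomials in the coefficients, which depend only on $n$. One of these takes a non-zero value of size $B^{O(1)}$ at $F$. Hence the set
\[
\cP=\{p\text{ prime}:\ P<p\leq 2P,\ F\text{ is non-singular over }\FF_p\}
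\]
omits only $O(1)$ primes in $(P,2P]$. Its cardinality $L$ satisfies $P/\log P\ll L\leq P$.

\subsection{Setting up the sieve}

Let $\cP_m$ be the set of products of $m$ distinct primes from $\cP$. For a sequence of complex numbers $z=(z_p)_{p\in\cP}$ we write $z_r=\prod_{p\mid r}z_p$ and
\[
E_m(z)=L^{-m}\sum_{r\in\cP_m}z_r,\qquad \|z\|=L^{-1}\Big(\sum_{p\in\cP}|z_p|^2\Big)^{1/2}.
\]

\begin{lem}\label{lem:newton}
We have $E_m(z)\ll|E_1(z)|^m+\|z\|^m$. If $z$ is real and $m$ is even, then
\[
E_1(z)^m\leq 2\,m!\,E_m(z)+O(\|z\|^m).
\]
\end{lem}

\begin{proof}
For $i\geq2$ we have $|L^{-i}\sum_pz_p^i|\leq\|z\|^i$. Newton's identities therefore give
\[
m!\,E_m(z)-E_1(z)^m\ll\sum_{2\leq i\leq m}|E_1(z)|^{m-i}\|z\|^i.
\]
By Young's inequality the left hand side has modulus at most $\frac12|E_1(z)|^m+O(\|z\|^m)$. Both claims follow.
\end{proof}

We sieve with the functions
\begin{equation}\label{eq:phi}
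\phi_p(x,\u)=\left(\frac{F(x,\u)}{p}\right)-\frac1p\sum_{x'\bmod p}\left(\frac{F(x',\u)}{p}\right).
\end{equation}
They satisfy $|\phi_p|\leq2$ and
\begin{equation}\label{eq:hom}
\phi_p(\mu^2x,\mu\u)=\phi_p(x,\u)\qquad(\mu\in\FF_p^\times).
\end{equation}
Let $\Delta(\U)$ be the discriminant of $F$ with respect to $X$. It is non-zero, since $F$ is square-free. By \eqref{eq:BP}, the points with $y\Delta(\u)=0$ contribute $O(B^{2+\ve})$ to $N^*(S;B)$. For any other point, only $O(1)$ primes of $\cP$ divide $y\Delta(\u)$, and at the remaining primes Weil's bound gives $\phi_p(x,\u)=1+O(p^{-1/2})$. Thus $E_1(\phi(x,\u))\geq1/2$.

Put $\gamma(x)=e^{-\pi x^2}$, and fix a smooth $\omega:\RR^2\to[0,1]$ which equals $1$ on $[-1,1]^2$ and is supported in $[-2,2]^2$. Since $B^4P^{-19K/2}=B^{45/16}$, Lemma \ref{lem:newton} with $m=19K$ yields
\begin{equation}\label{eq:sieve}
N^*(S;B)\lessapprox B^{45/16}+|\Sigma|,\qquad
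\Sigma=\sum_{(x,\u)\in\ZZ^3}\gamma(x/B^2)\omega(\u/B)E_{19K}(\phi(x,\u)).
\end{equation}

\subsection{Differencing on average over the modulus}

For $\h\in\ZZ^2$ and $\w=(s,\u,j)\in\FF_p^4$ define
\begin{equation}\label{eq:D}
D_p(\w)=p^{-1/2}\sum_{x\bmod p}\phi_p(x,\u)\phi_p(x+js,\u+s\h)
\end{equation}
if $s\neq0$, and put $D_p(\w)=0$ if $s=0$. We suppress $\h$ from the notation. Call a function $\Phi$ on $\FF_p^4$ \emph{homogeneous} if $\Phi(\mu\w)=\Phi(\w)$ for all $\mu\in\FF_p^\times$. By \eqref{eq:hom}, the function $D_p$ is homogeneous.

For $t\geq3K$ we shall work with the box
\[
\cB(t)=\{\w\in\ZZ^4:\ |w_0|\leq P^{t-3K},\ |w_1|,|w_2|\leq P^t,\ |w_3|\leq P^{t+3K}\},
\]
which has $\asymp P^{4t}$ elements. Given a function $\Omega$ on $\RR^4$, we put
\[
\Omega_t(\w)=\Omega(w_0/P^{t-3K},\,w_1/P^t,\,w_2/P^t,\,w_3/P^{t+3K}).
\]

\begin{lem}\label{lem:vdc}
There are functions $\Omega^{\h}$, lying in a fixed bounded subset of the Schwartz space of $\RR^4$, such that
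\[
\Sigma^2\lessapprox P^{45K}+P^{17K}\sum_{0<|\h|\leq8P^{3K}}|T(\h)|,\qquad
T(\h)=\sum_{\w\in\ZZ^4}\Omega^{\h}_{8K}(\w)E_{14K}(D(\w)).
\]
\end{lem}

\begin{proof}
For $r\in\cP_m$ let
\[
\widehat\phi_r(a,\u)=r^{-1/2}\sum_{x\bmod r}\phi_r(x,\u)e_r(ax).
\]
For coprime $r,s$ we have $\widehat\phi_{rs}(c,\u)=\widehat\phi_r(c\bar s,\u)\widehat\phi_s(c\bar r,\u)$, where the bars denote inverses. Moreover $\widehat\phi_p(0,\u)=0$, and $\widehat\phi_p(a,\u)\ll1$ for $p\nmid a$ by Weil's bound for mixed character sums. Hence $\widehat\phi_r\ll1$.

Write each element of $\cP_{19K}$ in all possible ways as $rs$, with $r\in\cP_{14K}$ and $s\in\cP_{5K}$. Poisson summation gives
\[
\sum_{x\in\ZZ}\gamma(x/B^2)\phi_{rs}(x,\u)=\frac{B^2}{\sqrt{rs}}\sum_{c\in\ZZ}\gamma\Big(\frac{cB^2}{rs}\Big)\widehat\phi_r(c\bar s,\u)\widehat\phi_s(c\bar r,\u).
\]
The last factor is bounded and depends only on $\u$ modulo $s$. Also $B^2/s\geq H$, where $H=2^{-5K}P^{11K}$. Therefore
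\[
\Sigma\lessapprox P^{16K-19K/2-19K}\sum_{r\in\cP_{14K}}\ \sum_{\substack{s\in\cP_{5K}\\(r,s)=1}}\ \sum_{c\in\ZZ}\gamma(cH/r)\sum_{\v\bmod s}|I|,
\]
where
\[
I=\sum_{\u\equiv\v\bmod s}\omega(\u/B)\widehat\phi_r(c\bar s,\u).
\]
If $|I|$ is replaced by $1$, the fourfold sum is $O(P^{14K+5K+3K+10K})=O(P^{32K})$.

We apply the Cauchy--Schwarz inequality and then let $s$ run over all integers coprime to $r$. Fix a smooth $\omega_1\geq0$ which equals $1$ on $[1,2^{5K}]$ and is supported in $[1/2,2^{5K+1}]$. We obtain
\begin{equation}\label{eq:CS}
\Sigma^2\lessapprox P^{7K}\sum_{r\in\cP_{14K}}\sum_{(s,r)=1}\omega_1(s/P^{5K})Q(r,s),\qquad
Q(r,s)=\sum_{c\in\ZZ}\gamma(cH/r)\sum_{\v\bmod s}|I|^2.
\end{equation}
For $(s,r)=1$, the Chinese remainder theorem and Parseval's identity give
\[
D_r(s,\u,j)=r^{-1/2}\sum_{c\bmod r}\widehat\phi_r(c\bar s,\u+s\h)\overline{\widehat\phi_r(c\bar s,\u)}\,e_r(-cj).
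\]
Expanding $|I|^2$ and using Poisson summation in $j$, we deduce that
\[
Q(r,s)=\frac{\sqrt r}{H}\sum_{\h,\u\in\ZZ^2}\sum_{j\in\ZZ}\omega\Big(\frac{\u}{B}\Big)\omega\Big(\frac{\u+s\h}{B}\Big)\gamma(j/H)D_r(s,\u,j).
\]
As $Q(r,s)\geq0$, we may bound the factor $\sqrt r/H$ by $O(P^{-4K})$. The condition $(s,r)=1$ can be dropped, since $D_r$ vanishes when it fails. Thus \eqref{eq:CS} becomes $\Sigma^2\lessapprox P^{17K}\sum_{\h}T(\h)$, with
\[
\Omega^{\h}(\w)=\omega_1(w_0)\,\omega(w_1,w_2)\,\omega\big((w_1,w_2)+w_0P^{-3K}\h\big)\,\gamma(2^{5K}w_3).
\]
These functions vanish unless $|\h|\leq8P^{3K}$, and they form a bounded set of Schwartz functions. Finally, when $\h=\0$ we have
\[
\sum_j\gamma(j/H)D_r(s,\u,j)=\frac{H}{\sqrt r}\sum_c\gamma(cH/r)|\widehat\phi_r(c\bar s,\u)|^2\ll P^{7K}
\]
for $(s,r)=1$. Hence $T(\0)\ll P^{7K+5K+16K}=P^{28K}$.
\end{proof}

\subsection{Passing to the dual space}

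We use the symmetric pairing
\[
[\bxi,\w]=\xi_0w_3+\xi_1w_1+\xi_2w_2+\xi_3w_0.
\]
For a function $\Phi_r$ on $(\ZZ/r\ZZ)^4$ put $\widehat\Phi_r(\bxi)=r^{-2}\sum_{\w}\Phi_r(\w)e_r([\bxi,\w])$. If $\Phi_p$ is real and homogeneous then so is $\widehat\Phi_p$, and the transform of $\widehat\Phi_p$ is $\Phi_p$. In what follows $\lambda=(\lambda_p)_{p\in\cP}$ denotes a complex sequence with $|\lambda_p|\leq1$, and $\lambda\Phi(\w)$ is the sequence $(\lambda_p\Phi_p(\w))_{p\in\cP}$.

\begin{lem}\label{lem:poisson}
For each $p\in\cP$ let $\Phi_p$ be homogeneous, with $\Phi_p\ll p^2$. Let $\Omega$ lie in a fixed bounded set of Schwartz functions. If $t,t'\geq3K$ and $t+t'\geq m+1$, then
\[
\sum_{\w\in\ZZ^4}\Omega_t(\w)E_m(\lambda\Phi(\w))\ll1+P^{4t-2m}\sup_{\lambda'}\sum_{\bxi\in\cB(t')}|E_m(\lambda'\widehat\Phi(\bxi))|,
\]
where the supremum is over sequences with $|\lambda_p'|=|\lambda_p|$.
\end{lem}

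\begin{proof}
Let $r\in\cP_m$ and write $r=\rho P^m$, so that $1\leq\rho\leq2^m$. The Chinese remainder theorem and homogeneity give
\[
\widehat\Phi_r(\bxi)=\prod_{p\mid r}\widehat\Phi_p\big(\overline{r/p}\,\bxi\big)=\prod_{p\mid r}\widehat\Phi_p(\bxi).
\]
Let $\widehat\Omega$ be the Fourier transform of $\Omega$ for the same pairing. By Poisson summation,
\[
\sum_{\w}\Omega_t(\w)\Phi_r(\w)=P^{4t-2m}\sum_{\bxi\in\ZZ^4}\rho^{-2}(\widehat\Omega)_{m-t}(\bxi/\rho)\,\widehat\Phi_r(\bxi).
\]
Since $t'\geq m-t+1$, the terms with $\bxi\notin\cB(t')$ contribute $O(1)$, by the rapid decay of $\widehat\Omega$. The function $\rho^{-2}(\widehat\Omega)_{m-t}(\bxi/\rho)$ and its first two derivatives in $\rho$ are $O(1)$ for $\rho\asymp1$, uniformly in $\bxi$. Insert a smooth cut-off in $\rho$ and apply Mellin inversion. For $1\leq\rho\leq2^m$ this expresses the function as $\int_\RR g(\bxi,y)\rho^{iy}\,dy$, with $g(\bxi,y)\ll(1+y^2)^{-1}$. We now multiply by $L^{-m}\lambda_r$, sum over $r$ and take $\lambda_p'=\lambda_p(p/P)^{iy}$.
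\end{proof}

Our key character sum is $V_p=\widehat D_p$. Write $\bxi=(c,\k,\tau)$. Since $D_p$ is homogeneous and $\sum_jD_p(1,\u,j)=0$, summing over the scalar $s$ gives
\begin{equation}\label{eq:V}
V_p(\bxi)=\frac1p\sum_{\substack{(\u,j)\in\FF_p^3\\ cj+\k\cdot\u+\tau=0}}D_p(1,\u,j).
\end{equation}
In particular $V_p(\bxi)=0$ when $c=0$, and trivially $V_p\ll p^{3/2}$. The following estimate is proved in Section \ref{s:moments}.

\begin{prop}\label{prop:moments}
Put $t_*=6K+2J-2$. Let $\h\in\ZZ^2$, and suppose that $\lambda_p=0$ whenever $p\mid\h$. Then, for $m\leq14K$,
\[
\sum_{\bxi\in\cB(t_*)}|E_m(\lambda V(\bxi))|\lessapprox P^{4t_*}\left(P^{-m/2}+P^{-6K}\right),
\]
uniformly in $\h$ and $\lambda$.
\end{prop}

\subsection{Deduction of Theorem \ref{thm:main}}

Let $0<|\h|\leq8P^{3K}$. Lemma \ref{lem:poisson}, with $t=8K$, $m=14K$ and $t'=t_*$, gives
\[
T(\h)\ll1+P^{4K}\sup_\lambda\sum_{\bxi\in\cB(t_*)}|E_{14K}(\lambda V(\bxi))|.
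\]
Let $\lambda^\circ_p=0$ for $p\mid\h$ and $\lambda^\circ_p=\lambda_p$ otherwise. We separate the part $d$ of the modulus that divides $\h$, which has at most $3K$ prime factors. As $V_d\ll d^{3/2}$, we get
\[
|E_{14K}(\lambda V(\bxi))|\lessapprox\sum_{i=0}^{3K}P^{i/2}\,\#\{d\in\cP_i:d\mid\h\}\,|E_{14K-i}(\lambda^\circ V(\bxi))|.
\]
There are at most $P^i$ elements of $\cP_i$, and each divides $O(P^{6K-2i})$ of the vectors $\h$. Proposition \ref{prop:moments} therefore yields
\[
\sum_{0<|\h|\leq8P^{3K}}|T(\h)|\lessapprox P^{4K+4t_*}\sum_{i=0}^{3K}P^{6K-i/2}\left(P^{-7K+i/2}+P^{-6K}\right)\ll P^{28K+8J}.
\]
By Lemma \ref{lem:vdc} we have $\Sigma^2\lessapprox P^{45K+8J}$, and \eqref{eq:sieve} gives
\[
N^*(S;B)\lessapprox B^{45/16+J/(2K)}.
\]
Since $J/K\to0$ as $J\to\infty$, the theorem follows. \qed

\section{Moments of the key character sum}\label{s:moments}

In this section $\h$ is fixed, all sequences $\lambda$ vanish at the primes dividing $\h$, and $\Phi$ stands for either of the families $D$ and $V$. Both are real and homogeneous, both vanish when the coordinate of index $0$ vanishes, and each is the Fourier transform of the other. We need one further property, which is proved in Section \ref{s:sum}. The degree of a closed set will mean the sum of the degrees of its irreducible components.

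\begin{prop}\label{prop:strat}
Let $p\in\cP$ with $p\nmid\h$. There is a closed set $Z_p\subset\Aa^3_{\FF_p}$, of dimension at most $1$ and degree $O_n(1)$, such that for $\z\in\FF_p^3$ we have
\[
|D_p(1,\z)|+|V_p(1,\z)|\ll_n\begin{cases}1&\text{if }\z\notin Z_p,\\ p^{1/2}&\text{if }\z\in Z_p.\end{cases}
\]
\end{prop}

\subsection{Exceptional primes}

We sort the geometric components of $Z_p$ into three sets. Let $Z_p^{(1)}$ consist of the isolated points and the curves on which $z_1$ is non-constant. Let $Z_p^{(2)}$ consist of the other curves on which $z_2$ is non-constant. What remains is a union $Z_p^{(3)}$ of lines parallel to the $z_3$-axis. For $\bxi\in\ZZ^4$ put
\[
\nu_l(\bxi)=\#\{p\in\cP:\ p\nmid\h,\ p\nmid\xi_0,\ \bar\xi_0(\xi_1,\xi_2,\xi_3)\in Z_p^{(l)}\},
\]
and let $\nu=\nu_1+\nu_2+\nu_3$. We write $\langle\Psi\rangle_t=P^{-4t}\sum_{\bxi\in\cB(t)}\Psi(\bxi)$.

\begin{lem}\label{lem:nu}
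For $t\geq3K$ we have
\[
\langle\nu^m\rangle_t\ll1+P^{m-2t},\qquad\langle(\nu_1+\nu_2)^m\rangle_t\ll1+P^{m-2t-3K}.
\]
If $m\leq4t$ then $\langle\|\lambda\Phi\|^m\rangle_t\lessapprox P^{-m/2}$. These estimates remain true if the sides of $\cB(t)$ are doubled.
\end{lem}

\begin{proof}
We have $\nu_l^m\ll\sum_{i\leq m}\binom{\nu_l}{i}$. The binomial coefficient counts those $d\in\cP_i$ whose prime factors are all counted by $\nu_l$. Given $d$, $\xi_0$ and $\xi_l$, this condition confines the other two coordinates of $\bxi$ to $O(1)$ classes modulo $d$, by B\'ezout's theorem. Hence
\[
\langle\nu_l^m\rangle_t\ll\sum_{i\leq m}P^i(P^{-i}+P^{-t})(P^{-i}+P^{-t-\delta_l})\ll1+P^{m-2t-\delta_l},
\]
where $\delta_1=\delta_2=3K$ and $\delta_3=0$. This proves the first two bounds. The third follows from the first, since $\|\lambda\Phi\|^2\lessapprox(1+\nu)/P$ by Proposition \ref{prop:strat}. The same argument applies to the doubled box.
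\end{proof}

\subsection{The iteration}

Call a pair $(t,m)$ \emph{admissible} if $t\geq3K$, if $m$ is even with $0\leq m\leq2t$, and if
\[
\langle|E_1(\lambda\Phi)|^m\rangle_t\lessapprox P^{-m/2}
\]
for both choices of $\Phi$, uniformly in $\lambda$ and $\h$. The pair $(3K,0)$ is trivially admissible.

\begin{lem}\label{lem:step}
Let $(t',m')$ be admissible, and let $f$ be an even integer such that $(2t'-m')/3\leq f\leq2t'$. Then $(t,m)=(t'+f+1,\,2t'+f)$ is admissible.
\end{lem}

\begin{proof}
Note that $m'\leq m\leq\min(2t,4t')$ and $t+t'=m+1$. On separating real and imaginary parts we may assume that $\lambda$ is real. Fix a smooth $\Omega\geq0$ which equals $1$ on $[-1,1]^4$ and is supported in $[-2,2]^4$. Lemmas \ref{lem:newton} and \ref{lem:nu}, followed by Lemma \ref{lem:poisson}, give
\begin{align*}
\langle|E_1(\lambda\Phi)|^m\rangle_t
&\lessapprox P^{-m/2}+P^{-4t}\Big|\sum_{\w}\Omega_t(\w)E_m(\lambda\Phi(\w))\Big|\\
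&\ll P^{-m/2}+P^{-2f}\sup_{\lambda'}\,\langle|E_m(\lambda'\widehat\Phi)|\rangle_{t'},
\end{align*}
since $4t'-2m=-2f$.

By Proposition \ref{prop:strat} we have $E_1(\lambda'\widehat\Phi)\ll1+L^{-1}P^{1/2}\nu$. According to which term is larger, we deduce that
\[
|E_1(\lambda'\widehat\Phi)|^m\lessapprox|E_1(\lambda'\widehat\Phi)|^{m'}+P^{-m/2}\nu^m.
\]
Lemmas \ref{lem:newton} and \ref{lem:nu} and the admissibility of $(t',m')$ now show that
\[
\langle|E_m(\lambda'\widehat\Phi)|\rangle_{t'}\lessapprox P^{-m'/2}+P^{f-m/2}.
\]
The hypothesis $2t'-m'\leq3f$ means that $m-m'\leq4f$. So both terms are at most $P^{2f-m/2}$, as required.
\end{proof}

We start from $(t_0,m_0)=(3K,0)$, for which $2t_0-m_0=3^J+3$. For $i=1,\dots,J$ in turn, we apply Lemma \ref{lem:step} with $f=3^{J-i}+1$. This produces admissible pairs $(t_i,m_i)$ with
\[
2t_i-m_i=3^{J-i}+3,\qquad t_i=t_{i-1}+3^{J-i}+2.
\]
We have $t_J=3K+\frac12(3^J-1)+2J=t_*$. Thus $(t_*,m_*)$ is admissible, where $m_*=2t_*-4\geq12K$.

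\subsection{Proof of Proposition \ref{prop:moments}}

Since $14K\leq4t_*$, Lemmas \ref{lem:newton} and \ref{lem:nu} reduce us to proving that
\[
\langle|E_1(\lambda V)|^m\rangle_{t_*}\lessapprox P^{-m/2}+P^{-6K}.
\]
For $m\leq m_*$ this follows from H\"older's inequality. Suppose that $m_*<m\leq14K$. Let $W(\bxi)=\sum\lambda_pV_p(\bxi)$, the sum being over the primes counted by $\nu_3(\bxi)$. Then
\[
E_1(\lambda V)\ll1+L^{-1}P^{1/2}(\nu_1+\nu_2)+L^{-1}|W|,
\]
and so
\begin{equation}\label{eq:three}
|E_1(\lambda V)|^m\lessapprox|E_1(\lambda V)|^{m_*}+P^{-m/2}(\nu_1+\nu_2)^m+P^{-m}|W|^m.
\end{equation}
The first term has average $\lessapprox P^{-6K}$. By Lemma \ref{lem:nu} the second has average
\[
\ll P^{-m/2}+P^{m/2-15K}\ll P^{-m/2}.
\]

For the third term, fix $(c,\k)$. The set of primes counted by $\nu_3$ does not depend on $\tau$. Also $\sum_{\tau\bmod p}V_p(c,\k,\tau)=0$, because $D_p$ vanishes when $s=0$. Expand $|W|^{4K}$ and average over $|\tau|\leq P^{t_*+3K}$. There are $O(\nu_3^{2K})$ terms in which no prime occurs exactly once, and each is $O(P^{2K})$. Every other term has mean zero over a period of length $O(P^{4K})$, and so has average $O(P^{2K+4K-9K})$. Since $\nu_3\leq P$, the average of $|W|^{4K}$ over $\tau$ is therefore $O(P^{2K}\nu_3^{2K})$.

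We combine this with the pointwise bound $W\ll P^{1/2}\nu_3$ to get
\[
\langle|W|^m\rangle_{t_*}\ll P^{m/2}\langle\nu_3^{m-2K}\rangle_{t_*}\ll P^{m/2}.
\]
Here we used Lemma \ref{lem:nu} and the inequality $m-2K\leq2t_*$. Hence the third term in \eqref{eq:three} has average $O(P^{-m/2})$. \qed

\section{The exceptional locus}\label{s:sum}

It remains to prove Proposition \ref{prop:strat}. We fix $p>2n$ and regard $F$ as a non-singular form over $\FF_p$. After a linear change of the variables $\U$ we may take $\h=(1,0)$. Implied constants in this section depend only on $n$.

We work over all the fields $\FF_q$ with $q=p^r$. Let $\chi$ be the quadratic character of $\FF_q$ and let $\psi$ be a non-trivial additive character. We define $\phi$ and $\widehat\phi$ over $\FF_q$ by the same formulae as before, and put
\[
A(\u)=\sum_{x\in\FF_q}\chi(F(x,\u)),\qquad G(X,T)=F(X,T,1).
\]
Note that $A(\mu\u)=A(\u)$ for $\mu\neq0$.

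The form $F$ is absolutely irreducible, since two factors would meet away from the origin. So is $G$. For any polynomial $l(\U)$, the only singular point of the surface $F(X+l(\U),\U+\h)=0$ has $\U=-\h$. Hence
\begin{equation}\label{eq:distinct}
F(X+l(\U),\U+\h)\text{ is absolutely irreducible and not proportional to }F.
\end{equation}

\subsection{The sum $D_p$}

The bound $D_p\ll p^{1/2}$ is trivial. If $F(X,\u)$ is a square then $\sum_x|\phi_p(x,\u)|\ll1$, so that $D_p(1,\u,j)\ll1$. The same holds if $F(X,\u+\h)$ is a square. In all other cases Weil's bound gives $D_p(1,\u,j)\ll1$, unless $F(X,\u)F(X+j,\u+\h)$ is a square.

Consider the constructible set of $(\u,j)$ for which this product is a square but neither factor is. It belongs to a constructible family that depends only on $n$, so its closure has degree $O(1)$. The two factors share a root, so each $\u$ admits at most $n^2$ values of $j$. If the set had dimension $2$, it would therefore dominate the $\u$-plane. For generic $\u$ both factors are monic and separable, so they would be equal, and then $nj=f_1(\u)-f_1(\u+\h)$. This contradicts \eqref{eq:distinct}, and proves the part of Proposition \ref{prop:strat} that concerns $D_p$.

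\subsection{Strategy for the sum $V_p$}

Let $Y=\{(c,\k,\tau)\in\Aa^4:(c,\k)\neq\0\}$. For $\bxi\in Y(\FF_q)$ put
\[
R(\bxi)=\sum_{\substack{(x,\u,j)\in\FF_q^4\\cj+\k\cdot\u+\tau=0}}\chi\big(F(x,\u)F(x+j,\u+\h)\big).
\]
We also put
\begin{equation}\label{eq:Rstar}
\begin{split}
R^*(\k,\tau)&=\sum_{x,\u}\phi(x,\u)\phi(x-\k\cdot\u-\tau,\u+\h)\\
&=R(1,\k,\tau)-q^{-1}\sum_{\u}A(\u)A(\u+\h).
\end{split}
\end{equation}
The subtracted term is the mean of $R(1,\k,\tau)$ over $\tau$. When $q=p$, it follows from \eqref{eq:V} that $V_p(1,\k,\tau)=p^{-3/2}R^*(\k,\tau)$.

We first show that $R^*\ll q^2$ everywhere, and that the second moment of $R^*$ is at most $(1+o(1))q^6$. We then show that a dense open set of parameters already accounts for $q^6$. This leaves no room for a surface on which $R^*$ has size $q^2$. The use of moments to stratify character sums is as in Xu \cite{Xu}.

We use $2$-adic \'etale cohomology, always taken over $\overline{\FF}_p$, and we fix an isomorphism $\overline{\QQ}_2\cong\mathbb C$. Let $\cL_{\chi(Q)}$ be the rank one sheaf on $\{Q\neq0\}$ with trace function $\chi(Q)$. By Deligne \cite[3.3.1]{Del}, its compactly supported cohomology in degree $i$ is mixed of integer weights at most $i$, and the same holds in families. The sum of the Betti numbers is bounded in terms of the degree of $Q$ and the number of variables \cite{Katz}.

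We also recall that $H^1$ of a smooth variety is dual to the Tate module of its generalised Albanese variety, which is semi-abelian. Thus it has weights $1$ and $2$ only, and its part of weight $1$ has even dimension.

\subsection{Double covers with few branch components}

The next lemma rests on the fact that a quadratic character is trivial modulo $2$. This way of bounding twisted Betti numbers is familiar in topology (see \cite{PS}).

\begin{lem}\label{lem:two}
Let $Q\in\FF_q[X_1,\dots,X_d]$ be a product of $b\geq1$ pairwise non-proportional absolutely irreducible polynomials, and let $U=\{Q\neq0\}$. Then
\[
\dim H^{2d-1}_c(U,\cL_{\chi(Q)})\leq b-1.
\]
If $b\leq2$ then $\sum_{\mathbf x\in\FF_q^d}\chi(Q(\mathbf x))\ll_{d,\deg Q}q^{d-1}$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the free $\ZZ_2$-sheaf of rank one underlying $\cL_{\chi(Q)}$. It is non-trivial and has monodromy $\pm1$, so $H^0(U,\Lambda)=0$ and $\Lambda/2\Lambda=\ZZ/2\ZZ$. Consider the long exact sequence for multiplication by $2$. It shows that $H^1(U,\Lambda)$ has non-zero torsion, and that $H^1(U,\Lambda)/2$ embeds in $H^1(U,\ZZ/2\ZZ)$. The latter group is $(\ZZ/2\ZZ)^b$ by Kummer theory, as $U$ has trivial Picard group. Hence $H^1(U,\Lambda)$ has rank at most $b-1$. Poincar\'e duality gives the first claim.

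Let $U'\to U$ be the \'etale double cover $y^2=Q$, so that
\[
H^1(U',\QQ_2)=H^1(U,\QQ_2)\oplus H^1(U,\cL_{\chi(Q)}).
\]
The part of weight $1$ in the last summand has even dimension, and so it vanishes if $b\leq2$. By duality, $H^{2d-1}_c(U,\cL_{\chi(Q)})$ then has weight $2d-2$, while $H^{2d}_c(U,\cL_{\chi(Q)})=0$. The trace formula gives the second claim.
\end{proof}

By \eqref{eq:distinct} and Lemma \ref{lem:two} we have $R(1,\k,\tau)\ll q^2$ for all $\k,\tau$. Hence $R^*\ll q^2$, and so
\begin{equation}\label{eq:Vsup}
V_p\ll p^{1/2}.
\end{equation}

\begin{lem}\label{lem:second}
We have $\sum_{(\k,\tau)\in\FF_q^3}R^*(\k,\tau)^2\leq q^6+O(q^{11/2})$.
\end{lem}

\begin{proof}
By Parseval's identity in $\tau$ and in $\k$, the sum equals
\[
q^3\sum_{a\neq0}\sum_{\u}|\widehat\phi(a,\u)|^2|\widehat\phi(a,\u+\h)|^2.
\]
The terms with $u_2=0$ contribute $O(q^5)$. For the others we use the identity $\widehat\phi(a,\mu\u)=\widehat\phi(a\mu^2,\u)$ and the injective substitution
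\[
(a,u_1,u_2)\mapsto\big(au_2^2,\ u_1/u_2,\ (u_1+1)/u_2\big).
\]
This bounds their contribution by $q^3\sum_{a\neq0}M(a)^2$, where
\[
M(a)=\sum_{v\in\FF_q}|\widehat\phi(a,(v,1))|^2=q^{-1}\sum_{\delta\in\FF_q}\psi(a\delta)C(\delta)
\]
and $C(\delta)=\sum_{x,v}\chi(G(x,v)G(x+\delta,v))$. We have $0\leq C(0)\leq q^2$. For $\delta\neq0$ the two factors are not proportional, since $p\nmid n$, and Lemma \ref{lem:two} gives $C(\delta)\ll q$. By Parseval's identity, $\sum_{a\neq0}|M(a)-C(0)/q|^2\ll q^2$. Hence $\big(\sum_{a\neq0}M(a)^2\big)^{1/2}\leq q^{3/2}+O(q)$.
\end{proof}

\subsection{The generic sum has full weight}

Let $\cM$ be the sheaf $\cL_{\chi(Q)}$ for $Q=F(x,\u)F(x+j,\u+\h)$, extended by zero to $\Aa^4$. Consider the projection
\[
\pi:\{(\bxi,x,\u,j)\in Y\times\Aa^4:\ cj+\k\cdot\u+\tau=0,\ Q\neq0\}\to Y.
\]
It is affine and smooth of relative dimension $3$. Put $\cR^i=R^i\pi_!\cM$. Then $\cR^i=0$ for $i<3$, and $R(\bxi)$ is the alternating sum of the traces of Frobenius on the stalks $\cR^i_{\bxi}$.

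\begin{lem}\label{lem:generic}
There is a dense open set $Y^\circ\subset Y$, on which the $\cR^i$ are lisse, such that:
\begin{itemize}
\item[(i)] $\cR^i|_{Y^\circ}$ is geometrically constant for $i\geq4$;
\item[(ii)] $\cR^3|_{Y^\circ}$ has an irreducible constituent of weight $3$ which is not geometrically constant.
\end{itemize}
\end{lem}

\begin{proof}
Pull $\cM$ back to $\mathbb G_m\times\Aa^4$, and let $\mathscr D$ be its direct image with compact support under the map $(s,x,\u,j)\mapsto(s,s\u,sj)\in\Aa^4$. The complex $\mathscr D$ lives in degrees $1$ and $2$, and generically in degree $1$ only. Thus $\mathscr D[5]$ lies in perverse degrees $\leq0$. The Fourier transform is exact for the perverse $t$-structure \cite[1.3.2.3]{Lau}. So on a dense open set of $\bxi$ we have
\[
H^i_c\big(\mathbb G_m\times\Aa^4,\ \cM\otimes\cL_{\psi(s(cj+\k\cdot\u+\tau))}\big)=0\qquad(i\geq6).
\]
If $\mathbb G_m$ is replaced by $\Aa^1$ these groups become the stalks of $\cR^{i-2}(-1)$. The excision sequence for the locus $s=0$ now identifies $\cR^i(-1)$, on this open set, with the constant sheaf $H^{i+2}_c(\Aa^4,\cM)$ for $i\geq4$. This proves (i).

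We prove (ii) by contradiction, specialising to parameters with $c=\tau=0$.

\emph{Step 1: specialisation.} Let $\iota:Y^\circ\to Y$ be the inclusion. By Artin's vanishing theorem \cite[4.1.2]{BBD}, the complex $R\pi_!\cM[7]$ lies in perverse degrees $\geq0$. Its local cohomology along $Y\setminus Y^\circ$, which has dimension at most $3$, therefore vanishes in degrees below $-3$. It follows that the map $\cR^3\to\iota_*\iota^*\cR^3$ is injective.

The underived functor $\iota_*$ is left exact, and it does not increase weights \cite[1.8.9]{Del}. Suppose that (ii) fails. Then each constituent of weight $3$ is a constant sheaf of rank one, on which the Frobenius of $\FF_p$ acts by a scalar. Let $\Gamma$ be the finite set of these scalars. For every $\bxi\in Y(\FF_{p^r})$, each eigenvalue of weight $3$ on $\cR^3_{\bxi}$ is then of the form $\eta^r$ with $\eta\in\Gamma$.

\emph{Step 2: an eigenvalue of weight $2$.} Put
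\[
\Theta=\sum_{v\in\FF_q}A(v,1)=\sum_{x,v\in\FF_q}\chi(G(x,v)).
\]
By Lemma \ref{lem:two} with $b=1$, the sheaf $\cL_{\chi(G)}$ on the affine surface $G\neq0$ has compactly supported cohomology in degree $2$ only. So $\Theta=\sum_\beta\beta^r$ for a multiset of numbers $\beta$ with $|\beta|\leq p$. We claim that one of them, say $\beta_0$, has modulus $p$.

Let $X_0$ be the blow-up of the vertex of $\PP(2,1,1)$, which has Euler characteristic $4$. Let $X_1\to X_0$ be the smooth double cover defined by $F$. It is branched along the curve $F=0$, which is smooth of genus $(n-1)^2$, and for odd $n$ also along the exceptional curve. We have
\[
\#X_1(\FF_q)-\#X_0(\FF_q)=\Theta+A(\h)+\kappa(q+1),
\]
where $\kappa=1$ for even $n$ and $\kappa=0$ for odd $n$. This is $O(q)$ for all $q$. By purity and duality, the anti-invariant cohomology of $X_1$ is therefore concentrated in degree $2$, where it has weight $2$. Its dimension is $4$ minus the Euler characteristic of the branch curve, and so is at least $2(n-1)^2\geq8$. The terms $A(\h)+\kappa(q+1)$ account for at most two eigenvalues of weight $2$. This proves the claim.

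\emph{Step 3: a sum that factorises.} Take $v\in\FF_q$ with $G(X,v)$ separable, which excludes $O(1)$ values. Then
\[
A(v,1)=-\kappa-\sum_{i=1}^{2g}\alpha_i,\qquad|\alpha_i|=q^{1/2},\qquad g=\lfloor(n-1)/2\rfloor\geq1.
\]
For $\bxi=(0,1,-v,0)$ the linear condition in $R(\bxi)$ reads $\u=\mu(v,1)$ with $\mu\in\FF_q$. Hence
\begin{align*}
R(\bxi)&=A(\0)A(\h)+A(v,1)\sum_{\mu\neq0}A(v+1/\mu,1)\\
&=\kappa(q-1)A(\h)+A(v,1)\Theta-A(v,1)^2.
\end{align*}
This holds over every extension of $\FF_q$, so we may compare Frobenius eigenvalues on the two sides.

On the right, every eigenvalue of weight $3$ occurs with a negative sign, and the numbers $\alpha_i\beta_0^r$ are among them. They must therefore occur in $\cR^3_{\bxi}$ or $\cR^5_{\bxi}$. The latter is dual to a summand of $H^1$ of a smooth threefold, so it has weights at least $4$. By Step 1, each $\alpha_i$ thus equals $(\eta/\beta_0)^r$ for some $\eta\in\Gamma$.

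The numbers $\eta/(\beta_0p^{1/2})$ have modulus $1$. Let $r\to\infty$ through a sequence along which all their $r$th powers tend to $1$. Then $A(v,1)=-(2g+o(1))q^{1/2}$, uniformly for all but $O(1)$ values of $v$. This gives $\Theta\sim-2gq^{3/2}$, which contradicts $\Theta\ll q$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:strat}}

We identify $\Aa^3$ with the slice $c=1$ of $Y$. Over the set $c\neq0$ the sheaves $\cR^i$ are pulled back from this slice, so Lemma \ref{lem:generic} holds on the slice too.

The map $\pi$ and the sheaf $\cM$ are specialisations of a single family over $\ZZ[1/2]$, whose parameters are the coefficients of $F$. By constructibility and base change, we can therefore partition $\Aa^3_{\FF_p}$ into a dense open set, finitely many smooth connected surfaces, and a closed set $Z$ of dimension at most $1$ and degree $O(1)$, in such a way that the $\cR^i$ are lisse on each stratum other than $Z$.

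Let $W$ be one of these strata, of dimension $e\in\{2,3\}$. The subtracted term in \eqref{eq:Rstar} is the trace of the constant complex $R\Gamma_c(\Aa^4,\cM)(1)$. After cancelling isomorphic constituents, we may thus write $R^*=\sum_ia_i\,\mathrm{tr}_{\cF_i}$ on $W(\FF_q)$ for all $q$. Here the $a_i$ are non-zero integers, the $\cF_i$ are pairwise non-isomorphic irreducible lisse sheaves, pure of integer weights $w_i$, and $\sum_i|a_i|\operatorname{rank}\cF_i\ll1$. If the sum is empty then $R^*$ vanishes on $W$. Otherwise put $w=\max_iw_i$. We claim that
\begin{equation}\label{eq:cesaro}
\lim_{N\to\infty}\frac1N\sum_{r\leq N}p^{-r(e+w)}\sum_{\z\in W(\FF_{p^r})}R^*(\z)^2=\sum_{w_i=w}a_i^2\geq1.
\end{equation}
Indeed, by the trace formula and Deligne's theorem, only the groups $H_c^{2e}(W,\cF_i\otimes\cF_{i'}^\vee)(e)$ with $w_i=w_{i'}=w$ contribute to the limit. Their Frobenius eigenvalues have modulus $1$, and the average over $r$ picks out the multiplicity of the eigenvalue $1$. As $\cF_i\otimes\cF_{i'}^\vee$ is semisimple, this multiplicity is $\dim\operatorname{Hom}(\cF_{i'},\cF_i)$.

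On the open stratum, the non-constant constituent of weight $3$ from Lemma \ref{lem:generic}(ii) cannot be cancelled, since everything outside $\cR^3$ is geometrically constant. So $e+w\geq6$ there. If some surface had $w\geq4$, then it too would have $e+w\geq6$, and \eqref{eq:cesaro} would give
\[
\liminf_{N\to\infty}\frac1N\sum_{r\leq N}p^{-6r}\sum_{\z\in\FF_{p^r}^3}R^*(\z)^2\geq2.
\]
This contradicts Lemma \ref{lem:second}. The same lemma rules out $w\geq4$ on the open stratum. Thus $w\leq3$ on every stratum other than $Z$, and so
\[
V_p(1,\z)=p^{-3/2}R^*(\z)\ll1\qquad(\z\in\FF_p^3\setminus Z).
\]
We take $Z_p$ to be the union of $Z$ and the closure of the exceptional set for $D_p$. In view of \eqref{eq:Vsup}, this proves Proposition \ref{prop:strat}. \qed

\end{document}
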